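\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{float}

\newtheorem{theorem}{Theorem}

\floatstyle{boxed}
\newfloat{algorithm}{hbtp}{lop}
\floatname{algorithm}{Algorithm}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wcol}{\operatorname{wcol}}

\title{A short proof of the approximate duality between domination and independence in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is \emph{$k$-dominating} if the balls of radius $k$ around its elements cover the graph,
and \emph{$m$-independent} if no two of its elements are joined by a path of length at most $m$.
Dvo\v{r}\'ak proved that for $1\le m\le 2k+1$, every graph of weak $m$-coloring number at most $c$ has
a $k$-dominating set $D$ and an $m$-independent set $A$ with $|D|\le c^2|A|$, and that they can be found in linear time
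from a suitable ordering of the vertices.

We give a simpler proof, which consists of choosing a maximal family of disjoint sets $c$ times.
It also lowers the factor from $c^2$ to $c(c+1)/2$, with no loss in the running time.
\end{abstract}

\section{Introduction}

For a graph $G$ and an integer $k\ge 0$, a set $D\subseteq V(G)$ is \emph{$k$-dominating} if each vertex lies within distance $k$ of
some element of $D$. We write $\dom_k(G)$ for the least size of such a set. Already $\dom_1(G)$ is NP-hard to approximate
within a sublogarithmic factor (Raz and Safra~\cite{raz}), and so one looks for graph classes in which $\dom_k(G)$ is close to
an easily certified lower bound.

Call a set $A\subseteq V(G)$ \emph{$m$-independent} if no path of length at most $m$ joins two distinct vertices of $A$, and let $\alpha_m(G)$ be
the largest size of such a set. The balls of radius $k$ around the elements of a $2k$-independent set are disjoint,
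which gives $\alpha_{2k}(G)\le\dom_k(G)$. B\"ohme and Mohar~\cite{bohme} showed that for $k=1$, this bound is tight up to a constant factor in
each proper minor-closed class. Dvo\v{r}\'ak~\cite{dvorak13} extended this to all $k$ and to much more general classes, using the following
parameter of Kierstead and Yang~\cite{kierstead}.

Fix a linear ordering $<$ of $V(G)$. A vertex $z$ is \emph{weakly $m$-accessible} from $v$ if there is a path of length at most $m$
from $v$ to $z$ on which $z$ is the least vertex. Let $Q_m[v]$ be the set of all such vertices $z$. We allow paths of length zero, so $v\in Q_m[v]$.
The \emph{weak $m$-coloring number} of the ordering is $\max_v |Q_m[v]|$, and its minimum over all orderings is denoted by $\wcol_m(G)$.
By a result of Zhu~\cite{zhu}, a class has bounded expansion if and only if each of the parameters $\wcol_m$ is bounded on it.
Throughout, $k$, $m$ and $c$ are integers.

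\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak13}, Theorem 4]\label{thm-old}
Let $1\le m\le 2k+1$. Every graph $G$ with $\wcol_m(G)\le c$ satisfies $\dom_k(G)\le c^2\alpha_m(G)$.
From an ordering of weak $m$-coloring number at most $c$, one can compute in time $O(c^2\max(k,m)|V(G)|)$
a $k$-dominating set $D$ and an $m$-independent set $A$ with $|D|\le c^2|A|$.
\end{theorem}

The original proof, which is the simplest one known to us, has two stages. The first builds $D$ greedily, together with a set of witnesses
that need not be $m$-independent. The second forms an auxiliary graph on the witnesses, bounds its degeneracy by playing weak $k$-accessibility against
weak $m$-accessibility, colors it, and takes a largest color class.
Dvo\v{r}\'ak~\cite{dvorak19} later proved the bound $\dom_k(G)\le 4\wcol_k^4(G)\wcol_{2k}(G)\alpha_{2k}(G)$ by a longer argument
based on linear programming, which again ends by coloring an auxiliary graph.
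Amiri et al.~\cite{amiri} have a very short proof that $\dom_k(G)$ can be approximated within the factor $\wcol_{2k}(G)$, but it compares the output
with an optimal dominating set rather than with an independent set.

We show that the second stage can be avoided altogether. Our witnesses are chosen in $c$ rounds, and those of each round are $m$-independent
by construction. Thus there is no auxiliary graph, no degeneracy bound and no coloring. As $\binom{c+1}{2}\le c^2$, the result
contains Theorem~\ref{thm-old}.

\begin{theorem}\label{thm-main}
Let $1\le m\le 2k+1$. Every graph $G$ with $\wcol_m(G)\le c$ satisfies
$$\dom_k(G)\le \binom{c+1}{2}\alpha_m(G).$$
From an ordering of weak $m$-coloring number at most $c$, one can compute in time $O(c^2m|V(G)|)$
a $k$-dominating set $D$ and an $m$-independent set $A$ with $|D|\le \binom{c+1}{2}|A|$.
\end{theorem}

The proof uses no earlier results, but several of its ideas have been used before. From~\cite{dvorak13} we keep the plan of adding weakly accessible
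vertices of undominated vertices to $D$, and the observation that the least vertex of a short path is weakly accessible from both ends.
Taking the union of a maximal family of disjoint sets is the textbook way to hit a family of small sets. Bosek et al.~\cite[Section 8]{bosek} use one such
family to approximate the domination number, and Bonamy et al.~\cite[Section 3]{bonamy} choose several of them in succession for a different purpose.
Measuring progress by the number of weakly accessible vertices used up is familiar from the splitter game (see~\cite{siebertz}) and from the charging argument
of~\cite{dvorak19}. Finally, the bound $\binom{c+1}{2}$ is known for a covering problem on labelled tournaments that resembles the case $\alpha_m(G)=1$;
see Sgall~\cite{sgall}. What we believe to be new is the observation that $c$ successive packings prove Theorem~\ref{thm-old} directly.

\section{Proof of the main result}\label{sec-proof}

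In this section we construct $D$ and $A$. The running time is verified in Section~\ref{sec-alg}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix an ordering in which $|Q_m[v]|\le c$ for all $v\in V(G)$, and run Algorithm~\ref{alg-main}.
The distance to the empty set is infinite, so $R_1=V(G)$.

\begin{algorithm}
\begin{itemize}
\item start with $D_0=\emptyset$
\item for $i=1,\ldots,c$:
\begin{itemize}
\item let $R_i$ consist of the vertices at distance more than $k$ from $D_{i-1}$
\item choose an inclusionwise maximal set $A_i\subseteq R_i$ such that the sets $Q_m[a]\setminus D_{i-1}$, $a\in A_i$, are pairwise disjoint
\item obtain $D_i$ by adding all these sets to $D_{i-1}$
\end{itemize}
\item return $D=D_c$ and a largest set $A$ among $A_1,\ldots,A_c$
\end{itemize}
\caption{Domination by repeated packing}\label{alg-main}
\end{algorithm}

Each set $A_i$ is $m$-independent. Indeed, suppose that a path $P$ of length at most $m$ joins distinct $a,b\in A_i$.
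As $m\le 2k+1$, every vertex of $P$ is within distance $k$ of $a$ or $b$, and as $a,b\in R_i$, the path avoids $D_{i-1}$.
Its least vertex then lies in both $Q_m[a]\setminus D_{i-1}$ and $Q_m[b]\setminus D_{i-1}$, contrary to the choice of $A_i$.

If $v\in R_i$, then round $i$ adds a new element of $Q_m[v]$ to the dominating set: for $v\in A_i$ it adds $v$ itself,
and for $v\notin A_i$ this follows from the maximality of $A_i$. Since $R_1\supseteq\dots\supseteq R_c$, a vertex left undominated by $D_c$ would have
$c$ elements of $Q_m[v]$ in $D_c$, that is, all of them, including itself. Hence $D=D_c$ is $k$-dominating.
For the same reason, each $a\in A_i$ has at least $i-1$ elements of $Q_m[a]$ in $D_{i-1}$, and therefore
\[
|D|\le\sum_{i=1}^c (c-i+1)|A_i|\le\binom{c+1}{2}|A|.\qedhere
\]
\end{proof}

If only a set $X\subseteq V(G)$ has to be dominated, we put only vertices of $X$ into $R_i$, and the same proof gives $A\subseteq X$.
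This is the form in which the theorem is applied in~\cite{pilipczuk}.

\section{Algorithmic aspects}\label{sec-alg}

Let $n=|V(G)|$. Since $m\ge 1$, the smaller end of each edge is weakly $m$-accessible from the larger one, and so $|E(G)|\le (c-1)n$.

The sets $Q_m[v]$ are computed essentially as in~\cite{dvorak13}. We have $Q_0[v]=\{v\}$, and for $1\le j\le m$,
$$Q_j[v]=\{v\}\cup\bigcup_{uv\in E(G)}\{z\in Q_{j-1}[u]: z<v\}.$$
For one inclusion, delete $v$ from a path witnessing $z\in Q_j[v]\setminus\{v\}$. For the other, prepend $v$ to a path witnessing $z\in Q_{j-1}[u]$,
and shorten the resulting walk to a path. All these sets have at most $c$ elements, as $Q_j[v]\subseteq Q_m[v]$.
Using an array of marks to discard repetitions, we obtain $Q_j[v]$ in time $O(c(\deg(v)+1))$. The sum over all $v$ and $j$ is $O(c^2mn)$.

In round $i$ of Algorithm~\ref{alg-main}, one breadth-first search from $D_{i-1}$ finds $R_i$ in time $O(cn)$.
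We then clear all marks and go through the vertices $v\in R_i$ in any order. If no element of $Q_m[v]\setminus D_{i-1}$ is marked, we put $v$ into $A_i$ and mark all
these elements. This takes time $O(c)$ per vertex, and the marked vertices form $D_i\setminus D_{i-1}$.
The $c$ rounds thus take time $O(c^2n)$, and the whole algorithm takes time $O(c^2mn)$. This finishes the proof of Theorem~\ref{thm-main}.

As in Theorem~\ref{thm-old}, the ordering is a part of the input. For fixed $m$ and a fixed class with bounded expansion, an ordering of bounded weak $m$-coloring
number can be computed in linear time~\cite[Section 3]{dvorak13}. Algorithm~\ref{alg-main} can therefore replace the original algorithm in the linear-time
constant-factor approximation of $\dom_k$ on such classes.

\section{Lower bound}

The factor in Theorem~\ref{thm-main} has to grow at least linearly with $c$. This can be read off a construction from~\cite[Section 4]{dvorak13}, which we recall.
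Let $k\ge 1$, $m\ge 2k$ and $t\ge 3$. Take a complete graph on a set $Y$ of $t$ vertices, replace each edge by a path of length $2k$, and join a new vertex $x$
to the midpoints of all these paths. Call the resulting graph $G$.

Any two vertices of $Y$ are at distance $2k$, and every other vertex is within distance $k$ of $x$. Thus $\alpha_m(G)\le 2$.
The ball of radius $k$ around $y\in Y$ consists of the nearer halves of the paths ending in $y$, so no vertex lies in more than two of these $t$ balls.
Thus $\dom_k(G)\ge t/2$. Now order the vertices so that $Y\cup\{x\}$ comes first. A subdividing vertex can be weakly accessible only from the $2k-1$ interior vertices of its own
path, and hence $\wcol_m(G)\le (t+1)+(2k-1)=t+2k$.

Consequently, for $k\ge 1$, $m\in\{2k,2k+1\}$ and $c\ge 2k+3$, the best possible factor lies between $(c-2k)/4$ and $\binom{c+1}{2}$.
We do not know its order of growth in general.

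\begin{thebibliography}{99}

\bibitem{amiri}
{\sc S.~Akhoondian Amiri, P.~Ossona de Mendez, R.~Rabinovich, and S.~Siebertz}, {\em Distributed domination on graph classes of bounded expansion},
arXiv:1702.02848, 2017.

\bibitem{bohme}
{\sc T.~B\"ohme and B.~Mohar}, {\em Domination, packing and excluded minors}, Electron. J. Combin., 10 (2003), N9.

\bibitem{bonamy}
{\sc M.~Bonamy, Z.~Dvo\v{r}\'ak, L.~Michel, and D.~Mik\v{s}an\'{\i}k}, {\em Characterization of sparse monotone graph classes with bounded
domination-to-2-independence ratio}, arXiv:2601.15082, 2026.

\bibitem{bosek}
{\sc B.~Bosek, W.~Nadara, M.~Pilipczuk, and A.~Zych-Pawlewicz}, {\em Dynamic domination and independence in sparse graphs}, arXiv:2607.22384, 2026.

\bibitem{dvorak13}
{\sc Z.~Dvo\v{r}\'ak}, {\em Constant-factor approximation of the domination number in sparse graphs}, European J. Combin., 34 (2013), pp.~833--840.
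Numbering follows arXiv:1110.5190.

\bibitem{dvorak19}
{\sc Z.~Dvo\v{r}\'ak}, {\em On distance $r$-dominating and $2r$-independent sets in sparse graphs}, J. Graph Theory, 91 (2019), pp.~162--173.

\bibitem{kierstead}
{\sc H.~Kierstead and D.~Yang}, {\em Orderings on graphs and game coloring number}, Order, 20 (2003), pp.~255--264.

\bibitem{pilipczuk}
{\sc M.~Pilipczuk and S.~Siebertz}, {\em Kernelization and approximation of distance-$r$ independent sets on nowhere dense graphs}, arXiv:1809.05675, 2018.

\bibitem{raz}
{\sc R.~Raz and S.~Safra}, {\em A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP},
in Proceedings of the 29th Annual ACM Symposium on Theory of Computing, 1997, pp.~475--484.

\bibitem{sgall}
{\sc J.~Sgall}, {\em Solution of a covering problem related to labelled tournaments}, J. Graph Theory, 23 (1996), pp.~111--118.

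\bibitem{siebertz}
{\sc S.~Siebertz}, {\em Nowhere dense graph classes and algorithmic applications. A tutorial at Highlights of Logic, Games and Automata 2019},
arXiv:1909.06752, 2019.

\bibitem{zhu}
{\sc X.~Zhu}, {\em Colouring graphs with bounded generalized colouring number}, Discrete Math., 309 (2009), pp.~5562--5568.

\end{thebibliography}

\end{document}
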